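\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}
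\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}

\begin{document}
\title[Unreachable cluster-tilting objects in global dimension two]{Unreachable cluster-tilting objects for algebras of global dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the cluster-tilting graph of the cluster category of a $\tau_2$-finite algebra of global dimension two can be disconnected. Our example is the incidence algebra $\Lambda$ of the poset of non-zero subspaces of $\mathbb{F}_2^3$. It is $2$-representation-finite, and no indecomposable summand of $\Lambda[1]$ can be reached from $\Lambda$ by mutation. The proof combines a sign invariant for two-term silting complexes with the periodicity of a Serre functor attached to a del Pezzo surface of degree two. As applications, we obtain connected algebras whose cluster-tilting graphs have arbitrarily many components, and a quiver without reddening sequences which carries a Jacobi-finite potential with a cut.
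\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Lambda$ be a $\tau_2$-finite algebra of global dimension at most two. Amiot \cite{Am} associated with $\Lambda$ a $2$-Calabi--Yau triangulated category $\CC_\Lambda$, the \emph{cluster category}, in which $\Lambda$ is a cluster-tilting object. The \emph{cluster-tilting graph} of $\CC_\Lambda$ has the basic cluster-tilting objects as vertices and the mutations as edges. A rigid object is \emph{reachable} if it lies in the additive closure of a vertex in the component of $\Lambda$. In the categorification of cluster algebras, cluster monomials correspond to reachable rigid objects, and this leads to the following question.

\begin{question}\label{q}
Is the cluster-tilting graph of $\CC_\Lambda$ always connected?
\end{question}

The answer is positive for hereditary algebras \cite{BMRRT} and for canonical algebras \cite{BKL,FG}. The stable categories $\underline{\CC}_w$ attached to elements of Coxeter groups are of the form $\CC_\Lambda$ by \cite{ART}, so a positive answer in general would imply the reachability conjecture of \cite{BIRS,GLS}. Reachability is also a hypothesis in Amiot--Oppermann's description of derived equivalences by graded mutation \cite{AO}.

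For general quivers with potential, the graph can be disconnected. This happens for the Markov quiver \cite{Pl} and for all closed surfaces with one puncture \cite{La,Yu}; see also \cite{Se} for the quiver $X_7$, and \cite{ALL} for a failure of reachability for generalized cluster algebras. The potentials arising from algebras of global dimension two are special in that they have a \emph{cut}, that is, a set of arrows which meets each term exactly once. As far as we know, none of the earlier examples is of this kind, and Question~\ref{q} has remained open. We answer it by means of the following algebra.

\begin{definition}\label{def:fano}
The \emph{Fano algebra} is the incidence algebra over $\C$ of the poset with the fifteen elements $a_i,b_i$ $(i\in\Z/7)$ and $c$, whose order is generated by
\[
a_i<b_{i+s}<c\qquad (i\in\Z/7,\ s\in\{1,2,4\}).
\]
\end{definition}

The $a_i$ and the $b_i$ are the points and the lines of the Fano plane. Thus this is the poset of non-zero subspaces of $\mathbb{F}_2^3$. Our main result reads as follows.

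\begin{theoremi}[= Theorem \ref{thm:main}]\label{thm:A}
The Fano algebra $\Lambda$ has global dimension two and is $2$-representation-finite, hence $\tau_2$-finite. No indecomposable summand of $\Lambda[1]$ is reachable in $\CC_\Lambda$. In particular, the cluster-tilting graph of $\CC_\Lambda$ is disconnected.
\end{theoremi}

The obstruction is a linear form on $g$-vectors. We show that $\End_{\CC_\Lambda}(\Lambda)$ is weakly symmetric and that its Cartan matrix has rank one. These two properties produce a hyperplane which contains the $g$-vector of no non-zero rigid object, and which mutation cannot cross (Theorem~\ref{thm:sign}). To prove weak symmetry, we relate $\Lambda$ to the blow-up of $\PP^2$ in an orbit of a group of order seven, and apply a theorem of Kuznetsov \cite{Ku}.

The obstruction is inherited from factor algebras and survives deformation of the potential. This has two consequences.

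\begin{theoremi}[= Theorem \ref{thm:many}]
For every $m\geq1$, there is a connected $\tau_2$-finite algebra of global dimension two whose cluster-tilting graph has at least $2^m$ connected components.
\end{theoremi}

\begin{theoremi}[= Theorem \ref{thm:red}]
The quiver of $\End_{\CC_\Lambda}(\Lambda)$, for the Fano algebra $\Lambda$, has a Jacobi-finite potential with a cut, but it has no reddening sequence.
\end{theoremi}

We do not settle the conjecture for the categories $\underline{\CC}_w$, nor the corresponding question for rigid potentials. Theorem~\ref{thm:A} shows that a proof of the former has to use more than the equivalence $\underline{\CC}_w\simeq\CC_\Lambda$.

\medskip\noindent
{\bf Organization.}
Section~\ref{sec:sign} constructs the sign invariant. Section~\ref{sec:fano} studies the Serre functor of the Fano algebra and proves Theorem~\ref{thm:A}. Section~\ref{sec:app} contains the two applications, and Section~\ref{sec:ex} contains some explicit data. The results which we quote are stated in Appendix~\ref{sec:facts}.

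\medskip\noindent
{\bf Conventions and notation.}
We work over $\C$, and $D=\Hom_\C(-,\C)$. Modules are finite-dimensional right modules, and paths are composed from left to right. For a basic finite-dimensional algebra $A$, we use the following notation.
\begin{itemize}
\item $P_i$ and $I_i$ are the indecomposable projective and injective modules, and $|A|$ is the number of simple modules.
\item The \emph{Cartan matrix} of $A$ is $(\dim\Hom_A(P_i,P_j))_{i,j}$.
\item $\nu=-\otimes^{\mathbf L}_ADA$ and $\nu_2=\nu[-2]$. We call $A$ \emph{weakly symmetric} if $\nu P_i\cong P_i$ for all $i$.
\item The \emph{$g$-vector} of $X\in\Kb(\proj A)$ is given by $[X]=\sum_i g_i(X)[P_i]$.
\end{itemize}
An algebra $A$ of global dimension at most two is \emph{$\tau_2$-finite} if $H^0(\nu_2^{-j}A)=0$ for $j\gg0$. It is \emph{$2$-representation-finite} if it has a $2$-cluster-tilting module.

\section{A sign invariant for two-term silting complexes}\label{sec:sign}

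This section gives a criterion for an exchange graph to be disconnected. A complex $X\in\Kb(\proj A)$ is \emph{two-term} if it is concentrated in degrees $-1$ and $0$. Such a complex is \emph{presilting} if $\Hom(X,X[1])=0$, and \emph{silting} if moreover it has $|A|$ non-isomorphic indecomposable summands. The \emph{exchange graph} of $A$ has the basic two-term silting complexes as vertices. Two of them are adjacent if they differ in exactly one indecomposable summand.

\begin{definition}
A weakly symmetric algebra $A$ is \emph{of rank one} if its Cartan matrix is $(\lambda d_id_j)_{i,j}$ for positive numbers $\lambda$ and $d_i$. In this case, we put
\[
\ell(X)=\sum_i d_i\,g_i(X)\qquad (X\in\Kb(\proj A)).
\]
\end{definition}

The next proposition evaluates the Euler form on presilting complexes. Hiramae \cite{Hi} used this idea to show that $\tau$-tilting finite weakly symmetric algebras have positive definite Cartan matrices.

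\begin{proposition}\label{prop:hom}
Let $A$ be weakly symmetric of rank one, and let $X\oplus Y$ be a two-term presilting complex. Then
\[
\dim\Hom(X,Y)=\lambda\,\ell(X)\,\ell(Y).
\]
In particular, $\ell(X)\ell(Y)\geq0$, and $\ell(X)=0$ holds only if $X\cong0$.
\end{proposition}
\begin{proof}
Since $A$ is weakly symmetric, $\nu$ is an autoequivalence of $\Kb(\proj A)$, and $\nu X$ is a two-term presilting complex with the same $g$-vector as $X$. Hence $\nu X\cong X$ by Proposition~\ref{fact:air} (1). Serre duality gives
\[
\Hom(X,Y[-1])\cong D\Hom(Y,\nu X[1])\cong D\Hom(Y,X[1])=0.
\]
We have $\Hom(X,Y[1])=0$ by assumption, and $\Hom(X,Y[k])=0$ for $|k|\geq2$ because both complexes are two-term. Therefore
\[
\dim\Hom(X,Y)=\sum_k(-1)^k\dim\Hom(X,Y[k])=\sum_{i,j}g_i(X)\,\lambda d_id_j\,g_j(Y).
\]
This is the required formula. The last assertion is the case $Y=X$.
\end{proof}

We state the criterion for an algebra which has $A$ as a factor, since this is needed in Section~\ref{sec:app}. For closed surfaces with one puncture, a separating linear form of the same kind appears in \cite{La,Yu}.

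\begin{theorem}\label{thm:sign}
Let $B$ be a basic finite-dimensional algebra and $e\in B$ an idempotent. Suppose that $A=B/BeB$ is weakly symmetric of rank one and that $|A|\geq2$. For $X\in\Kb(\proj B)$, put $\ell(X)=\ell(X\otimes_BA)$. Then the following hold.
\begin{enumerate}
\item Let $U=U_1\oplus\dots\oplus U_n$ be a basic two-term silting complex over $B$, with each $U_k$ indecomposable. At least $|A|$ of the numbers $\ell(U_k)$ are non-zero, and the non-zero ones have a common sign $\varepsilon(U)$.
\item The sign $\varepsilon$ is constant on each connected component of the exchange graph of $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Write $\overline X=X\otimes_BA$. The map $\Hom_B(U^{-1},U^0)\to\Hom_A(\overline U^{-1},\overline U^0)$ is surjective, hence so is $\Hom(U,U[1])\to\Hom(\overline U,\overline U[1])$. Thus $\overline U$ is presilting. By Proposition~\ref{prop:hom}, the non-zero numbers $\ell(U_k)$ have the same sign, and $\ell(U_k)=0$ implies $g(\overline U_k)=0$.

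The vectors $g(U_k)$ form a basis of $\Z^n$ by Proposition~\ref{fact:air} (2). Their images under the coordinate projection $\Z^n\to\Z^{|A|}$ are the vectors $g(\overline U_k)$. These span $\Z^{|A|}$, so at least $|A|$ of them are non-zero.

(2) Let $U'$ be adjacent to $U$. Since $|A|\geq2$, part (1) shows that $U$ and $U'$ have a common summand $U_k$ with $\ell(U_k)\neq0$. Hence $\varepsilon(U)=\varepsilon(U')$.
\end{proof}

\section{The Fano algebra}\label{sec:fano}

From now on, $\Lambda$ denotes the Fano algebra. Its quiver has the arrows
\[
\alpha_{i,s}\colon a_i\to b_{i+s},\qquad \beta_i\colon b_i\to c\qquad(i\in\Z/7,\ s\in\{1,2,4\}),
\]
and a minimal set of relations consists of the fourteen elements
\begin{equation}\label{eq:rel}
r_i=\alpha_{i,1}\beta_{i+1}-\alpha_{i,2}\beta_{i+2},\qquad
r_i'=\alpha_{i,1}\beta_{i+1}-\alpha_{i,4}\beta_{i+4}.
\end{equation}
There is no path of length three, so $\Lambda$ has global dimension two.

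\subsection{The Euler form}
We identify $K_0(\Db(\md\Lambda))$ with $\Z^{15}$ by taking dimension vectors. Let $\langle-,-\rangle$ be the Euler form, and let $\Phi$ be the automorphism induced by $\nu$. Then $\Phi$ is an isometry, it is also induced by $\nu_2$, and $\langle x,y\rangle=\langle y,\Phi x\rangle$. Define $d\in\Z^{15}$ by
\[
d_{a_i}=1,\qquad d_{b_i}=2,\qquad d_c=3.
\]

\begin{lemma}\label{lem:cox}
The characteristic polynomial of $\Phi$ is $(t-1)(t^2+1)^7$. Moreover, $\Phi d=d$ and $\langle d,d\rangle=2$.
\end{lemma}
\begin{proof}
Let $M$ be the $7\times7$ matrix with $M_{ij}=1$ if $j-i\in\{1,2,4\}$ and $M_{ij}=0$ otherwise. Let $u=(1,\dots,1)^{\mathsf T}\in\Z^7$. Then $\langle x,y\rangle=x^{\mathsf T}Ey$ and $\Phi=E^{-1}E^{\mathsf T}$, where
\[
E=\begin{pmatrix}1&-M&2u\\0&1&-u\\0&0&1\end{pmatrix}.
\]
Since $\det E=1$, the characteristic polynomial is $\det(tE-E^{\mathsf T})$.

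Every non-zero element of $\Z/7$ is a difference of two elements of $\{1,2,4\}$ in exactly one way. Hence $MM^{\mathsf T}=2+uu^{\mathsf T}$. Also $Mu=M^{\mathsf T}u=3u$. Decompose both copies of $\mathbb{R}^7$ as $u^\perp\oplus\mathbb{R}u$. On $u^\perp$ we have $MM^{\mathsf T}=2$, so $u^\perp\oplus u^\perp$ contributes the factor
\[
\bigl((t-1)^2+2t\bigr)^6=(t^2+1)^6.
\]
On the three-dimensional complement, with the unit vector $u/\sqrt7$ in each copy, $E$ is given by
\[
\begin{pmatrix}1&p&r\\0&1&q\\0&0&1\end{pmatrix},\qquad (p,q,r)=(-3,-\sqrt7,2\sqrt7).
\]
This block contributes $(t-1)\bigl((t-1)^2+(p^2+q^2+r^2-pqr)t\bigr)$, and $p^2+q^2+r^2-pqr=44-42=2$. The first assertion follows.

The entries of $(E-E^{\mathsf T})d$ at $a_i$, $b_i$ and $c$ are $-6+6$, $3-3$ and $-14+14$. Hence $\Phi d=d$. Finally, the vertices, arrows and relations give $\langle d,d\rangle=44-84+42=2$.
\end{proof}

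\subsection{Periodicity of the Serre functor}
We first treat an auxiliary algebra. Fix a primitive seventh root of unity $\zeta$. Let $\Lambda_0$ be given by the quiver with vertices $a$, $b$ and $c_t$ $(t\in\Z/7)$, arrows $x_1,x_2,x_4\colon a\to b$ and $y_t\colon b\to c_t$, and relations
\[
\zeta^{-t}x_1y_t=\zeta^{-2t}x_2y_t=\zeta^{-4t}x_4y_t\qquad(t\in\Z/7).
\]

\begin{lemma}\label{lem:dp}
We have $\nu^4\Lambda_0\cong\Lambda_0[6]$ in $\Db(\md\Lambda_0)$.
\end{lemma}
\begin{proof}
Consider the seven points $p_t=(\zeta^t:\zeta^{2t}:\zeta^{4t})$ of $\PP^2$, with homogeneous coordinates $x_1,x_2,x_4$. By Chebotar\"ev's theorem \cite{SL}, every minor of the matrix $(\zeta^{st})_{s,t\in\Z/7}$ is non-zero. Thus no three of the points are collinear. The six quadratic monomials take at $p_t$ the values $\zeta^{st}$ with $s=1,\dots,6$. Thus no six of the points lie on a conic.

It follows that the blow-up $X$ of $\PP^2$ in these points is a del Pezzo surface of degree two. So it is a double cover of a projective plane, branched in a smooth quartic \cite[Chapter~8]{Do}. By Theorem~\ref{fact:kuz}, the fourth power of the Serre functor of $\OO_X^\perp$ is $[6]$. The same holds for ${}^\perp\OO_X$, since both categories are equivalent to $\Db(X)/\langle\OO_X\rangle$.

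Let $H$ be the pullback of a line under the blow-up, and let $E_t$ be the exceptional curves. By the theorems of Beilinson and Orlov \cite{Or},
\[
\OO_X,\ \OO_X(H),\ \OO_X(2H),\ \OO_{E_0},\dots,\OO_{E_6}
\]
is a full exceptional sequence. Hence $T=\OO_X(H)\oplus\OO_X(2H)\oplus\bigoplus_t\OO_{E_t}$ generates ${}^\perp\OO_X$. The curves $E_t$ are disjoint, and
\[
\Ext^*(\OO_X(H),\OO_X(2H))=H^*(\PP^2,\OO(1)),\qquad
\Ext^*(\OO_X(kH),\OO_{E_t})=H^*(\PP^1,\OO).
\]
These spaces are concentrated in degree zero, so $T$ is a tilting object of ${}^\perp\OO_X$. Composition with $\OO_X(2H)\to\OO_{E_t}$ evaluates a linear form at $p_t$. Therefore $\End(T)\cong\Lambda_0^{\mathrm{op}}$, and $\nu^4\cong[6]$ holds on $\Db(\md\Lambda_0^{\mathrm{op}})$. The duality $D$ inverts both the Serre functor and the shift, so the same relation holds for $\Lambda_0$.
\end{proof}

Let $G=\langle g\rangle$ be a group of order seven. It acts on $\Lambda_0$, fixing $a$ and $b$, by
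\[
g(c_t)=c_{t+1},\qquad g(x_s)=\zeta^{-s}x_s,\qquad g(y_t)=y_{t+1}.
\]

\begin{lemma}\label{lem:skew}
The skew group algebra $R=\Lambda_0*G$ is Morita equivalent to $\Lambda$.
\end{lemma}
\begin{proof}
The idempotents $e_{c_t}$ are conjugate in $R$, so $R$ is Morita equivalent to $eRe$ for $e=e_a+e_b+e_{c_0}$. Let $f_i\in\C G$ be the primitive idempotent with $gf_i=\zeta^if_i$, and put $z=x_1y_0=x_2y_0=x_4y_0$. Since $y_tg^t=g^ty_0$, the algebra $eRe$ has the basis
\[
f_ie_a,\quad f_ie_b,\quad e_{c_0},\quad f_ix_s,\quad f_iy_0,\quad f_iz\qquad(i\in\Z/7,\ s\in\{1,2,4\}).
\]
From $gx_s=\zeta^{-s}x_sg$ we get $f_ix_s=x_sf_{i+s}$, and hence $(f_ix_s)(f_{i+s}y_0)=f_iz$. Thus $\alpha_{i,s}\mapsto f_ix_s$ and $\beta_i\mapsto f_iy_0$ define an isomorphism $\Lambda\cong eRe$.
\end{proof}

\begin{proposition}\label{prop:period}
Every indecomposable projective $\Lambda$-module $P$ satisfies $\nu^4P\cong P[6]$, or equivalently, $\nu_2^{-4}P\cong P[2]$.
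\end{proposition}
\begin{proof}
Induction $\operatorname{Ind}\colon\Db(\md\Lambda_0)\to\Db(\md R)$ is both left and right adjoint to restriction. So there are isomorphisms
\[
\Hom(Y,\nu\operatorname{Ind}Z)\cong D\Hom(Z,\operatorname{Res}Y)\cong\Hom(\operatorname{Res}Y,\nu Z)\cong\Hom(Y,\operatorname{Ind}\nu Z),
\]
natural in $Y$. Hence $\nu\operatorname{Ind}Z\cong\operatorname{Ind}\nu Z$, and Lemma~\ref{lem:dp} gives $\nu^4R\cong R[6]$. By Lemma~\ref{lem:skew}, the functor $\nu^4[-6]$ permutes the indecomposable projective $\Lambda$-modules. Thus $\Phi^4$ is a permutation matrix in the basis of their classes. All of its eigenvalues are $1$ by Lemma~\ref{lem:cox}, so the permutation is trivial.
\end{proof}

\subsection{The cluster category}
We now determine the Cartan matrix of the algebra $J=\End_{\CC_\Lambda}(\Lambda)$. Part (1) below is an instance of Herschend--Iyama's relation \cite{HI} between fractionally Calabi--Yau algebras and higher representation-finite algebras.

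\begin{proposition}\label{prop:J}
The following hold.
\begin{enumerate}
\item The complexes $\nu_2^{-k}\Lambda$ with $0\leq k\leq3$ are modules, and $\nu_2^{-3}\Lambda\cong D\Lambda$. The algebra $\Lambda$ is $\tau_2$-finite and $2$-representation-finite.
\item The algebra $J$ is weakly symmetric, and its Cartan matrix is $(2d_id_j)_{i,j}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Since $\Lambda$ has global dimension two, $\nu_2^{-1}$ preserves $\mathsf D^{\leq0}$ and $\nu_2$ preserves $\mathsf D^{\geq0}$. Proposition~\ref{prop:period} gives $\nu_2^{-3}\Lambda\cong\nu_2\Lambda[2]=D\Lambda$. Hence for $0\leq k\leq3$,
\[
\nu_2^{-k}\Lambda\cong\nu_2^{3-k}D\Lambda\in\mathsf D^{\leq0}\cap\mathsf D^{\geq0}.
\]
Moreover, $\nu_2^{-k-4m}\Lambda\cong\nu_2^{-k}\Lambda[2m]$ for all $m\in\Z$. So $H^0(\nu_2^{-k}\Lambda)=0$ unless $0\leq k\leq3$, and $\Lambda$ is $\tau_2$-finite. As $D\Lambda$ lies in the $\nu_2$-orbit of $\Lambda$, the algebra is $2$-representation-finite by \cite[Theorem~3.1]{IO}.

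(2) An object of $\Db(\md\Lambda)$ and its image under $\nu_2$ become isomorphic in $\CC_\Lambda$. Thus $P_i\cong P_i[2]$ in $\CC_\Lambda$ by Proposition~\ref{prop:period}. The $2$-Calabi--Yau property gives isomorphisms of $J$-modules
\[
\Hom_{\CC_\Lambda}(\Lambda,P_i)\cong\Hom_{\CC_\Lambda}(\Lambda,P_i[2])\cong D\Hom_{\CC_\Lambda}(P_i,\Lambda).
\]
Hence $J$ is weakly symmetric.

Put $N=1+\Phi^{-1}+\Phi^{-2}+\Phi^{-3}$. By (1) and Theorem~\ref{fact:amiot} (1), $\dim\Hom_{\CC_\Lambda}(P_i,P_j)$ is the $i$-th entry of $N[P_j]$. Since $\Phi^4=1$, this vector is fixed by $\Phi$. By Lemma~\ref{lem:cox}, it equals $\mu_jd$ for some number $\mu_j$. As $\Phi$ is an isometry which fixes $d$, we obtain
\[
2\mu_j=\langle d,N[P_j]\rangle=4\langle d,[P_j]\rangle=4\langle[P_j],\Phi d\rangle=4d_j.
\]
Thus $\mu_j=2d_j$, as required.
\end{proof}

We can now prove Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:main}
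The Fano algebra $\Lambda$ has global dimension two and is $2$-representation-finite. No indecomposable summand of $\Lambda[1]$ is reachable in $\CC_\Lambda$. In particular, the cluster-tilting graph of $\CC_\Lambda$ is disconnected.
\end{theorem}
\begin{proof}
The first assertion was shown above. By Proposition~\ref{fact:air} (3), we may identify the cluster-tilting graph of $\CC_\Lambda$ with the exchange graph of $J$. The objects $P_i$ and $P_i[1]$ of $\CC_\Lambda$ correspond to the complexes $e_iJ$ and $e_iJ[1]$.

By Proposition~\ref{prop:J} (2), Theorem~\ref{thm:sign} applies to $A=B=J$. We have $\ell(e_iJ)=d_i>0$. Therefore $\ell$ is positive on each of the fifteen summands of every vertex in the component of $J$. Since $\ell(e_iJ[1])=-d_i<0$, none of these summands is $e_iJ[1]$.
\end{proof}

\section{Applications}\label{sec:app}

In this section, we use the description of $J$ by a quiver with potential. Let $Q$ be obtained from the quiver of $\Lambda$ by adding arrows $\rho_i,\rho_i'\colon c\to a_i$, and put
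\[
W=\sum_{i\in\Z/7}(\rho_ir_i+\rho_i'r_i'),
\]
with $r_i,r_i'$ as in \eqref{eq:rel}. The new arrows form a cut of $W$, and $J$ is the Jacobian algebra of $(Q,W)$ by Theorem~\ref{fact:amiot} (2).

\subsection{The number of components}

\begin{theorem}\label{thm:many}
Take $m\geq1$ disjoint copies of the poset in Definition~\ref{def:fano}, and add a maximum element $\omega$. The incidence algebra $\Lambda^{(m)}$ of the resulting poset is connected, has global dimension two and is $\tau_2$-finite. Its cluster-tilting graph has at least $2^m$ connected components.
\end{theorem}
\begin{proof}
The quiver of $\Lambda^{(m)}$ has one arrow from each copy of $c$ to $\omega$, and there are no new relations. Thus $\Lambda^{(m)}$ is a one-point coextension of $\Lambda^m$ by an injective module, and it has global dimension two. Its quiver with potential consists of $m$ copies of $(Q,W)$ and the sink $\omega$. The Jacobian algebra $B$ has dimension $m(\dim J+\dim Je_c)+1$, so $\Lambda^{(m)}$ is $\tau_2$-finite by Theorem~\ref{fact:amiot} (2).

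Each of the $m$ copies of $J$ is a factor of $B$ by an ideal generated by an idempotent. Theorem~\ref{thm:sign} gives signs $\varepsilon_1,\dots,\varepsilon_m$, each constant on the components of the exchange graph of $B$. It remains to show that all $2^m$ combinations occur.

Let $e^{(k)}$ be the sum of the vertex idempotents of the $k$-th copy, and let $K\subseteq\{1,\dots,m\}$. There is no path between different copies, so
\[
\bigoplus_{k\in K}e^{(k)}B\ \oplus\ \bigoplus_{k\notin K}e^{(k)}B[1]
\]
is presilting. By Proposition~\ref{fact:air} (2), it is a summand of a basic two-term silting complex $U$. Then $\varepsilon_k(U)$ is positive exactly for $k\in K$. We conclude by Proposition~\ref{fact:air} (3).
\end{proof}

\subsection{Reddening sequences}
To obtain a statement about mutation of the quiver $Q$, we need a non-degenerate potential. For this reason, we show that Proposition~\ref{prop:J} (2) is stable under perturbation of $W$.

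\begin{lemma}\label{lem:deform}
Let $W'$ be a potential on $Q$ such that $W'-W$ involves only cycles of length greater than three. Then the complete Jacobian algebra $J'$ of $(Q,W')$ is finite-dimensional and weakly symmetric, and it has the same Cartan matrix as $J$.
\end{lemma}
\begin{proof}
Let $(\Gamma,\partial)$ be the Ginzburg dg algebra of $(Q,W)$. Give its generators of degrees $0$, $-1$ and $-2$ the weights $1$, $2$ and $3$. As $W$ is cubic, $\partial$ preserves the weight. The proof of Proposition~\ref{prop:J} (1) shows that every $\nu_2^{-k}\Lambda$ has cohomology in even degrees only. Hence $H^{-1}(\Gamma)=0$ by Theorem~\ref{fact:amiot} (2).

The complete Ginzburg dg algebra of $(Q,W')$ is the completion $\widehat\Gamma$ with a differential $\partial'$ such that $\partial'-\partial$ raises the weight. Call the component of lowest weight of a non-zero element its \emph{leading term}. We claim that the leading terms of the non-zero elements of $\partial'\widehat\Gamma^{-1}$ are precisely the non-zero homogeneous elements of $\partial\Gamma^{-1}$.

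If $y$ is homogeneous and $\partial y\neq0$, then $\partial y$ is the leading term of $\partial'y$. Conversely, let $x=\partial'y$ have a leading term of weight $v$, and let $y$ have the leading term $y_w$ of weight $w$. Then $w\leq v$. If $w<v$, then $\partial y_w=0$, so $y_w=\partial z$ for some $z$ of weight $w$. Replacing $y$ by $y-\partial'z$ increases $w$ and does not change $x$. After finitely many steps we have $w=v$, and then the leading term of $x$ is $\partial y_v$. This proves the claim.

The claim says that $\gr J'\cong J$ for the filtration by path length. So $J'$ is finite-dimensional and has the same Cartan matrix as $J$. Moreover, $\gr\soc(e_iJ')\subseteq\soc(e_iJ)$, so $\soc(e_iJ')$ is the simple module at $i$. Thus $e_iJ'$ embeds into $D(J'e_i)$. The two modules have equal dimensions because the Cartan matrix is symmetric. Hence they are isomorphic.
\end{proof}

\begin{theorem}\label{thm:red}
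The potential $W$ is Jacobi-finite and has a cut, but $Q$ has no reddening sequence.
\end{theorem}
\begin{proof}
Only the last assertion remains to be shown. The quiver $Q$ has no cycles of length less than three. The cubic part of a potential on $Q$ is given by seven $2\times3$ matrices $N_i$, whose entries are the coefficients of $\rho_i\alpha_{i,s}\beta_{i+s}$ and $\rho_i'\alpha_{i,s}\beta_{i+s}$. Since $\C$ is uncountable, Proposition~\ref{fact:red} (1) gives a non-degenerate potential $W'$ for which all $2\times2$ minors of all $N_i$ are non-zero.

The kernel of $N_i$ is then spanned by a vector with no zero entry. After rescaling the arrows $\alpha_{i,s}$, this vector is $(1,1,1)^{\mathsf T}$. After a linear change of each pair $\rho_i,\rho_i'$, the cubic part of $W'$ is $W$. By Lemma~\ref{lem:deform} and Theorem~\ref{thm:sign}, the Jacobian algebra $J'$ of $W'$ is finite-dimensional, and $J'$ and $J'[1]$ lie in different components of its exchange graph. Now apply Proposition~\ref{fact:red} (2).
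\end{proof}

\section{Examples}\label{sec:ex}

We record some numerical data, which illustrate the proof of Theorem~\ref{thm:main}.

\begin{example}
By Lemma~\ref{lem:cox}, we have $N=2(1+\Phi^{-2})$. Since $N[P_i]=N[I_i]=2d_id$, the modules $\nu_2^{-k}P_i$ with $k=0,1,2,3$ have the dimension vectors
\[
[P_i],\qquad d_id-[I_i],\qquad d_id-[P_i],\qquad [I_i].
\]
For a point $a$ of the Fano plane, these are as follows.
\[
\begin{array}{c|ccccc}
 & a & \text{other points} & \text{lines through }a & \text{other lines} & c\\ \hline
P_a&1&0&1&0&1\\
\nu_2^{-1}P_a&0&1&2&2&3\\
\nu_2^{-2}P_a&0&1&1&2&2\\
\nu_2^{-3}P_a&1&0&0&0&0\\ \hline
\text{sum}&2&2&4&4&6
\end{array}
\]
The last row is $2d$, in agreement with Proposition~\ref{prop:J}. The algebra $J$ has dimension $2\cdot24^2=1152$.
\end{example}

\begin{remark}
The Markov quiver, the quivers of surfaces and $X_7$ are of finite mutation type. The quiver $Q$ is not, since the vertices $a_i$ and $b_i$ span a wild acyclic full subquiver, namely an orientation of the Heawood graph.
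\end{remark}

\begin{remark}
The passage from $\Lambda_0$ to $\Lambda$ is needed for our argument. The Serre functor of $\Lambda_0$ is also periodic, but it acts on the Grothendieck group with characteristic polynomial $(t-1)^7(t^2+1)$. The corresponding Cartan matrix therefore has rank seven. Forming the skew group algebra reduces the multiplicity of the eigenvalue $1$ to one.
\end{remark}

\appendix
\section{Cluster categories and Serre functors}\label{sec:facts}

Here we state the known results used above.

\begin{theorem}[{\cite[Section~4]{Am}, \cite[Section~6]{Ke}}]\label{fact:amiot}
Let $A$ be an algebra of global dimension at most two, given by an acyclic quiver with a minimal set of relations.
\begin{enumerate}
\item If $A$ is $\tau_2$-finite, then $\CC_A$ is Hom-finite and $2$-Calabi--Yau, and $A$ is a cluster-tilting object. For $X,Y\in\Db(\md A)$, we have $\nu_2X\cong X$ in $\CC_A$ and
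\[
\Hom_{\CC_A}(X,Y)=\bigoplus_{k\in\Z}\Hom_{\Db(\md A)}(X,\nu_2^{-k}Y).
\]
\item For each relation $r$, add an arrow $\rho_r$ in the opposite direction. The Ginzburg dg algebra of the potential $\sum_r\rho_rr$ is quasi-isomorphic to the $3$-Calabi--Yau completion of $A$, which is $\bigoplus_{k\geq0}\nu_2^{-k}A$ as a complex. In particular, the Jacobian algebra is finite-dimensional if and only if $A$ is $\tau_2$-finite. In this case, it is isomorphic to $\End_{\CC_A}(A)$.
\end{enumerate}
\end{theorem}

\begin{proposition}[{\cite[Sections~2--5]{AIR}}]\label{fact:air}
Let $A$ be a basic finite-dimensional algebra.
\begin{enumerate}
\item Two-term presilting complexes with the same $g$-vector are isomorphic.
\item Every two-term presilting complex is a summand of a two-term silting complex. The $g$-vectors of the indecomposable summands of a basic two-term silting complex form a basis of $\Z^{|A|}$.
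\item Suppose that $A=\End_\CC(T)$ for a cluster-tilting object $T=\bigoplus_iT_i$ in a Hom-finite Krull--Schmidt $2$-Calabi--Yau triangulated category $\CC$. Then there is a bijection between rigid objects of $\CC$ and two-term presilting complexes over $A$, up to isomorphism. It preserves direct sums, sends $T_i$ to $e_iA$ and $T_i[1]$ to $e_iA[1]$, and identifies the cluster-tilting graph of $\CC$ with the exchange graph of $A$.
\end{enumerate}
\end{proposition}

\begin{theorem}[{\cite[Theorem~3.5 and Section~4]{Ku}}]\label{fact:kuz}
Let $X\to\PP^2$ be a double cover branched in a smooth quartic, with covering involution $\sigma$. The Serre functor $S$ of $\OO_X^\perp\subseteq\Db(X)$ satisfies $S^2\cong\sigma^*[3]$. In particular, $S^4\cong[6]$.
\end{theorem}

\begin{proposition}\label{fact:red}
Let $Q$ be a finite quiver without loops and $2$-cycles.
\begin{enumerate}
\item \cite[Corollary~7.4]{DWZ} There are countably many non-zero polynomial functions on the space of potentials on $Q$ such that every potential at which none of them vanishes is non-degenerate.
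\item \cite{BY,KD} Suppose that $Q$ has a non-degenerate potential whose complete Jacobian algebra $A$ is finite-dimensional. Then $Q$ has a reddening sequence if and only if $A$ and $A[1]$ lie in the same component of the exchange graph of $A$.
\end{enumerate}
\end{proposition}

\end{document}
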